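\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\rk}{rk}
\newcommand{\NC}{\mathrm{NC}}

\title{Signs and zeros of the M\"obius function of Dyck paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the M\"obius function of the Dyck pattern poset alternates in sign, as conjectured by Bernini, Cervetti, Ferrari and Steingr\'{\i}msson. This follows from a cancellation-free formula for the M\"obius function of an arbitrary interval. We also show that every interval is shellable. Both results hold for Motzkin, Schr\"oder and \L ukasiewicz paths as well.

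We then turn to the zeros. If a Dyck path $w$ of semilength $n\ge3$ has $a$ consecutive up steps and $b$ consecutive down steps with $a+b\ge n+2$, then $\mu[UD,w]=0$. Finally, we use shellability to show that the proportion of Dyck paths with $\mu[UD,w]=0$ tends to zero, in contrast with the situation for permutations.
\end{abstract}

\section{Introduction}

A \emph{Dyck path} of semilength $n$ is a word with $n$ letters $U$ and $n$ letters $D$ in which no prefix has more $D$'s than $U$'s. A word $w$ \emph{contains} a word $u$, written $u\le w$, if $u$ can be obtained from $w$ by deleting letters. For instance, $UUDDUD$ contains both $UUDD$ and $UDUD$.

Under this order, the non-empty Dyck paths form the \emph{Dyck pattern poset}. Its least element is $UD$. We write $[u,w]$ for the set of its elements $v$ with $u\le v\le w$, and use a round bracket to exclude an endpoint. The M\"obius function is determined by
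\[
\mu[u,u]=1,\qquad \sum_{v\in[u,w]}\mu[u,v]=0\quad\text{whenever } u<w.
\]
We abbreviate $\mu[UD,w]$ to $\mu[w]$, and call $w$ a \emph{zero} if $\mu[w]=0$.

In this paper we determine the M\"obius function of every interval. If the semilengths of $u$ and $w$ differ by $r$, then $(-1)^r\mu[u,w]$ turns out to count certain maximal chains of $[u,w]$, which we call ``normal''. In particular, it is never negative. We also prove that every interval is shellable, and hence Cohen--Macaulay. As an application, we show that almost no Dyck path is a zero, although there are exponentially many zeros of each large semilength.

For the poset of all words over an alphabet, the M\"obius function was found by Bj\"orner~\cite{Bjorner}, who introduced normal embeddings for this purpose and proved that the intervals are shellable. Sagan and Vatter~\cite{SV} found a formula for compositions, and McNamara and Sagan~\cite{MS} found one for words over an arbitrary poset. For permutations, McNamara and Steingr\'{\i}msson~\cite{MSt} showed that almost all intervals fail to be shellable, while Smith~\cite{Smith} proved shellability when the number of descents is fixed.

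The Dyck pattern poset was introduced by Bernini, Ferrari, Pinzani and West~\cite{BFPW} and developed by Bacher et al.~\cite{Bacher}. The first results on its M\"obius function are due to Bernini, Cervetti, Ferrari and Steingr\'{\i}msson~\cite{BCFS}. They computed $\mu[w]$ for paths with two peaks, and they conjectured that the M\"obius function is non-negative on intervals of even rank and non-positive on intervals of odd rank. The same order has been studied for Schr\"oder paths by Cioni and Ferrari~\cite{CF}, and for Motzkin paths by Bean et al.~\cite{Bean}.

Bj\"orner's theorem does not apply to these posets, since a $U$ can only be deleted together with a $D$. A similar coupling appears in the Segre products of Bj\"orner and Welker~\cite{BWe}. Here, however, the two kinds of deletion interact. Deleting $D$'s can merge two runs of $U$'s, and the result must remain a Dyck path.

Our method resembles that of Brignall, Jel\'{\i}nek, Kyn\v{c}l and Marchant~\cite{BJKM}. They proved that a permutation with both an increasing and a decreasing adjacency has principal M\"obius function zero, and deduced that such zeros have lower density at least $(1-1/e)^2$. One of their arguments chooses a family of normal objects to suit the problem, and then verifies the M\"obius recurrence at each element $\lambda$ by a sign-reversing switch that depends on~$\lambda$. Their switch adds or removes one entry. Ours adds or removes an up step together with a down step, and the main work lies in choosing this pair. Their other argument deletes known zeros from an interval until its shape forces another zero. We use it in Section~\ref{sec-opposing}.

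\section{Definitions and notation}

Our main results need no extra effort in the following wider setting. Fix a finite, linearly ordered alphabet $\Sigma$ in which each letter has an integer \emph{height}. One letter, $D$, has height $-1$, and all the others have non-negative height. The height of a word is the sum of the heights of its letters, and $|v|$ denotes the length of a word~$v$.

A \emph{path} is a word of height $0$ that has no prefix of negative height, or equivalently no suffix of positive height. The empty word is a path. The \emph{rank} $\rk(v)$ of a path is the number of its letters other than~$D$. If $v<w$ are paths, then $\rk(v)<\rk(w)$. We use the symbol $\le$ for arbitrary words, but intervals, covering relations and the M\"obius function always refer to the poset of paths.

Dyck paths arise from $\Sigma=\{U,D\}$ with $U$ of height $1$, and their rank is the semilength. Adding a letter of height $0$ gives Motzkin or Schr\"oder paths, and allowing larger heights gives \L ukasiewicz paths. Every word in letters of height $0$ is a path, so Bj\"orner's poset is included too.

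We prove the formula for the M\"obius function in Section~\ref{sec-sign}, and shellability in Section~\ref{sec-shell}. Sections~\ref{sec-opposing} and~\ref{sec-density} deal with zeros, and concern Dyck paths only.

\subsection{Three facts about posets}

The first two facts correspond to arguments of~\cite{BJKM}. The first is a version of their proposition on normal embeddings, with the order reversed.

\begin{fact}\label{fac-switch}
Let $u$ be a path, and for each path $v\ge u$ let $N(v)$ be a finite set, with $|N(u)|=1$. Give the elements of $N(v)$ the sign $(-1)^{\rk(v)-\rk(u)}$. Suppose that for every path $\lambda>u$, the disjoint union of the sets $N(v)$ with $v\in[u,\lambda]$ has a sign-reversing involution. Then $\mu[u,v]=(-1)^{\rk(v)-\rk(u)}|N(v)|$ for every path $v\ge u$.
\end{fact}
\begin{proof}
The involutions show that the right-hand side satisfies the recurrence defining $\mu[u,v]$.
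\end{proof}

The second combines their deletion of zeros with their narrow-tipped intervals.

\begin{fact}\label{fac-narrow}
Let $u<z<w$ be paths. If $\mu[u,\lambda]=0$ for all $\lambda\in[u,w)\setminus[u,z]$, then $\mu[u,w]=0$.
\end{fact}
\begin{proof}
Omitting the zero terms leaves $\mu[u,w]=-\sum_{\lambda\in[u,z]}\mu[u,\lambda]=0$.
\end{proof}

The \emph{order complex} $\Delta(u,w)$ is the simplicial complex of chains in the open interval $(u,w)$. We use a standard description of shellings; see~\cite[Sections 2 and~4]{BW}.

\begin{fact}\label{fac-shell}
Let $\preceq$ be a linear order on the facets of a pure $d$-dimensional simplicial complex, and let each facet $M$ have a subset $R(M)$. Suppose that every face $C$ satisfies $R(M)\subseteq C\subseteq M$ for exactly one facet $M$, and that this $M$ is the first facet containing~$C$. Then $\preceq$ is a shelling. The complex is homotopy equivalent to a wedge of $d$-spheres, one for each facet with $R(M)=M$.
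\end{fact}

\subsection{Embeddings}

An \emph{embedding} of a word $v=v_1\cdots v_m$ into a word $\lambda$ is a strictly increasing map $f$ on positions such that $\lambda_{f(i)}=v_i$ for all~$i$. It gives a factorization
\[
\lambda=g_0\,v_1\,g_1\cdots v_m\,g_m,
\]
and we call the words $g_i$ its \emph{gaps}.

If $v\le\lambda$, the \emph{rightmost embedding} is found by placing $v_m,v_{m-1},\dots,v_1$ in turn, each as far right as possible. It is pointwise at least as large as any other embedding of $v$ into~$\lambda$. It is also the only embedding in which $g_i$ avoids the letter $v_i$ for every $i\ge1$.

\subsection{Templates}

For $A\subseteq\Sigma$, let $A^*$ be the set of words over~$A$. A \emph{template} with \emph{base} $v=v_1\cdots v_m$ is a set of words of the form
\[
T=A_0^*\,v_1\,A_1^*\cdots v_m\,A_m^*,\qquad\text{where } v_i\notin A_i\text{ for } 1\le i\le m.
\]
These are examples of Sch\"utzenberger's unambiguous products~\cite{Sch}. A word $\lambda$ belongs to $T$ exactly when $v\le\lambda$ and the gaps of the rightmost embedding satisfy $g_i\in A_i^*$ for all~$i$.

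A \emph{slot} of $T$ is a pair $(i,c)$ with $c\in A_i$. A word $\lambda\in T$ \emph{uses} this slot if $c$ occurs in~$g_i$. The base is the only word of $T$ that uses no slot. The smallest template with base $v$ is $\{v\}$. The largest is the \emph{full template} $F(v)$, which has $A_0=\Sigma$ and $A_i=\Sigma\setminus\{v_i\}$ for $i\ge1$. It consists of all the words containing~$v$.

Given a list $s_1,\dots,s_t$ of distinct slots of $T$, we \emph{split} $T$ along the list as follows. The $j$th \emph{piece} is the set of words of $T$ that use $s_j$ but none of $s_1,\dots,s_{j-1}$. The words that use no slot of the list form the \emph{remainder}.

\begin{lemma}\label{lem-split}
Let $s_j=(i,c)$, and let $B_0,\dots,B_m$ be the alphabets that remain when the slots $s_1,\dots,s_{j-1}$ are removed from $A_0,\dots,A_m$. The $j$th piece is the template
\[
B_0^*\,v_1\cdots v_i\;B_i^*\,c\,(B_i\setminus\{c\})^*\;v_{i+1}\cdots v_m\,B_m^*.
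\]
If $y$ is its base, then the rightmost embedding $v\to y$ omits the new letter~$c$. For every $\lambda$ in the piece, the rightmost embedding $v\to\lambda$ is the composition of the rightmost embeddings $v\to y\to\lambda$.
\end{lemma}
\begin{proof}
The expression comes from cutting the gap $g_i$ at its last~$c$. In the embedding $v\to y$ that omits the new letter, and also in the composite embedding, the $k$th gap lies in $A_k^*$ for every~$k$. Both are therefore rightmost.
\end{proof}

Note that a split replaces each alphabet by one or two of its subsets. So once a letter is excluded from the gaps in some part of a template, it stays excluded there.

\section{The sign of the M\"obius function}\label{sec-sign}

A split inserts one letter into the base, and this usually turns a path into a word that is not a path. We repair this by inserting steps of the opposite direction.

Let $S$ be a template whose base is obtained from a path $v$ by inserting one letter~$c$. To \emph{complete} $S$, we carry out two stages, discarding all remainders.
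\begin{enumerate}
\item If $c=D$, split $S$ along all its slots whose letter has positive height, listed from left to right.
\item As long as one of the current templates has a base of positive height, split it along all its slots with letter $D$, listed from right to left.
\end{enumerate}
Here and below, slots in the same gap are listed in the order of~$\Sigma$. We call the templates left at the end the \emph{final pieces}. The base of a final piece is obtained from $v$ by inserting one letter $x$ of some height $k\ge0$, together with $k$ letters~$D$.

\begin{lemma}\label{lem-complete}
Every path in $S$ lies in exactly one final piece, and the base of that piece is a path.
\end{lemma}
\begin{proof}
The words in a remainder have negative height in the first stage, and positive height in the second. So no path is discarded, and each path in $S$ lies in exactly one final piece.

Now let $P=A_0^*z_1A_1^*\cdots z_mA_m^*$ be a final piece whose base $z$ is not a path. We show that $P$ contains no path. Since $z$ has height $0$, some prefix $z_1\cdots z_p$ has negative height. As $v$ is a path, this prefix includes an inserted $D$ and does not include the inserted letter~$x$.

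Suppose first that the prefix includes a $D$ inserted in the second stage. By Lemma~\ref{lem-split} and the right-to-left order of the list, no gap to the right of this letter admits a~$D$. Thus $D\notin A_i$ for all $i\ge p$. The suffix $z_{p+1}\cdots z_m$ has positive height, so every word of $P$ has a suffix of positive height.

Otherwise, the only inserted letter in the prefix is $c=D$. Then $x$ was inserted in the first stage, into a gap of index at least~$p$. By the left-to-right order of that list, none of $A_0,\dots,A_{p-1}$ has a letter of positive height. So every word of $P$ has a prefix of negative height.
\end{proof}

Let $T$ be a template whose base $v$ is a path. List all the slots of the full template $F(v)$, beginning with those that are not slots of $T$ and ending with those that are. Within each of these two groups, go from left to right. Split $F(v)$ along this list and complete every piece. The final pieces whose bases are paths are the \emph{children} of~$T$. A child is \emph{inner} if the slot that produced it in the split of $F(v)$ is a slot of $T$, and \emph{outer} otherwise.

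\begin{lemma}\label{lem-children}
Let $T$ be a template whose base $v$ is a path.
\begin{enumerate}
\item[(a)] Every path $\lambda>v$ lies in exactly one child of $T$.
\item[(b)] Inner children are subsets of $T$, and outer children are disjoint from $T$.
\item[(c)] The bases of the children are the paths covering $v$, each occurring once. They all have rank $\rk(v)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The remainder in the split of $F(v)$ is $\{v\}$, so (a) follows from Lemma~\ref{lem-complete}. A word of $F(v)$ lies outside $T$ exactly when it uses a slot from the first group of the list. This gives~(b).

The base of a child contains $v$ and has rank $\rk(v)+1$, so it covers~$v$. Conversely, if $z$ covers $v$, then the child containing $z$ has its base in $(v,z]$, and this base must be~$z$. Different children are disjoint, and so have different bases.
\end{proof}

The outer children thus partition the paths in $F(v)\setminus T$. This recursion plays a role like that of a Koszul filtration in commutative algebra~\cite{CTV}.

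By part (c), a saturated chain of paths $u=v_0<v_1<\dots<v_r$ determines a sequence of templates. We put $T_0=\{u\}$, and let $T_k$ be the child of $T_{k-1}$ with base~$v_k$. We call the chain \emph{normal} if $T_1,\dots,T_r$ are all outer, that is, if
\[
v_k\notin T_{k-1}\qquad\text{for } k=1,\dots,r.
\]
Let $\NC(u,w)$ be the number of normal chains from $u$ to~$w$.

For example, take $\Sigma=\{U,D\}$ with $U$ listed first. The template $\{UD\}$ has the two children
\[
\Sigma^*\,U\,D^*\,U\,D^*\,D\,D\,U^*\qquad\text{and}\qquad \Sigma^*\,U\,D^*\,D\,U\,D\,U^*,
\]
with bases $UUDD$ and $UDUD$. The path $w=UUDDUD$ lies in the second child only. Hence $UD<UUDD<w$ is normal while $UD<UDUD<w$ is not, and $\NC(UD,w)=1$.

\begin{theorem}\label{thm-main}
For any two paths $u\le w$, we have
\[
\mu[u,w]=(-1)^{\rk(w)-\rk(u)}\,\NC(u,w).
\]
\end{theorem}
\begin{proof}
We apply Fact~\ref{fac-switch}, with $N(v)$ the set of normal chains from $u$ to~$v$. Fix a path $\lambda>u$. Let $v_0<\dots<v_r$ be a normal chain with $v_0=u$ and $v_r\le\lambda$, and let $T_0,\dots,T_r$ be its templates. We define its \emph{$\lambda$-switch} as follows.

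If $\lambda\notin T_r$, then $\lambda>v_r$. By Lemma~\ref{lem-children}, $\lambda$ lies in a unique child $T_{r+1}$ of $T_r$, and this child is outer. We append its base to the chain. The result is a normal chain that ends in $[u,\lambda]$, and its last template contains~$\lambda$.

If $\lambda\in T_r$, then $r\ge1$, because $T_0=\{u\}$. We remove $v_r$ from the chain. The result is normal. Since $T_r$ is outer, the new last template $T_{r-1}$ does not contain $\lambda$, and $T_r$ is its unique child that does.

These two operations are inverse to each other, and each changes the rank of the last path by one. So the $\lambda$-switch is a sign-reversing involution.
\end{proof}

Taking $\Sigma=\{U,D\}$ proves the conjecture of Bernini et al.~\cite{BCFS}.

\begin{corollary}
The M\"obius function of the Dyck pattern poset is non-negative on intervals of even rank, and non-positive on intervals of odd rank.
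\end{corollary}

\section{Shellability of intervals}\label{sec-shell}

We now show that the same templates determine the topology of an interval.

\begin{theorem}\label{thm-shell}
Let $u<w$ be paths with $r=\rk(w)-\rk(u)\ge2$. Then $\Delta(u,w)$ is shellable, and is homotopy equivalent to a wedge of $|\mu[u,w]|$ spheres of dimension $r-2$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem-children}(c), the complex is pure of dimension $r-2$. A facet $M$ is the interior of a saturated chain $u=v_0<\dots<v_r=w$, with templates $T_0,\dots,T_r$. Define
\[
R(M)=\{v_k:\ 0<k<r\text{ and $T_{k+1}$ is an outer child of $T_k$}\}.
\]
The child $T_1$ is always outer, because $T_0$ has no slots. So $R(M)=M$ exactly when the chain is normal. By Theorem~\ref{thm-main}, it is enough to verify the hypotheses of Fact~\ref{fac-shell}.

\medskip\noindent\emph{The facet assigned to a face.}
Given a face $C$, we build a facet $\widehat C$ from below, starting with $T_0=\{u\}$. At each step the \emph{target} is the least element of $C\cup\{w\}$ that has not yet been reached, and $T_{k+1}$ is the child of $T_k$ containing the target. Its base is contained in the target, so the chain passes through all of~$C$.

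We claim that $\widehat C=M$ if and only if $R(M)\subseteq C\subseteq M$. Suppose that $\widehat C=M$ and $v_k\in M\setminus C$. Then $T_k$ and $T_{k+1}$ contain the same target, so $T_{k+1}$ is inner and $v_k\notin R(M)$. Conversely, suppose that $R(M)\subseteq C\subseteq M$, and let $v_i<v_j$ be consecutive elements of $C\cup\{u,w\}$. The children $T_{i+2},\dots,T_j$ are inner, and therefore
\[
v_j\in T_j\subseteq T_{j-1}\subseteq\dots\subseteq T_{i+1}.
\]
So the construction of $\widehat C$ follows $M$ from $v_i$ to~$v_j$. This proves the claim.

\medskip\noindent\emph{The order of the facets.}
Each child is produced by a succession of splits, and each split inserts one letter into the base. A facet $M$ thus determines a sequence of words
\[
u=y_0<y_1<\dots<y_N=w,\qquad N=|w|-|u|,
\]
which includes $v_0,\dots,v_r$. Consider the split that leads from $y_j$ to $y_{j+1}$, and let $t_j$ be the position of the chosen slot in its list. The numbers $t_0,\dots,t_{j-1}$ determine $y_j$, the template being split, and the list. In particular, $t_0,\dots,t_{N-1}$ determine~$M$.

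Let $f_j$ be the composition of the rightmost embeddings $y_j\to y_{j+1}\to\dots\to w$, and let $\sigma_j$ be the sum of the values of~$f_j$. We order the facets lexicographically by their \emph{keys}
\[
(-\sigma_0,\ t_0,\ -\sigma_1,\ t_1,\ \dots,\ -\sigma_{N-1},\ t_{N-1}).
\]

\medskip\noindent\emph{The facet $\widehat C$ is the first one containing $C$.}
Let $M$ be any facet containing $C$, and use primes for the data of~$\widehat C$. Suppose that the two keys agree in all entries before $-\sigma_j$. It suffices to show that $\sigma'_j\ge\sigma_j$, and that equality implies $t'_j\le t_j$.

We have $y'_j=y_j$, and both facets next split the same template along the same list. Let $\lambda$ be the shortest element of $C\cup\{w\}$ that is longer than~$y_j$. Then $\lambda=y_l=y'_l$ for some $l>j$. Write $f_j=f_l\circ g$, where $g$ is the composition of the rightmost embeddings $y_j\to\dots\to y_l$. Let $\rho$ be the rightmost embedding $y_j\to\lambda$, so that $\rho\ge g$ pointwise.

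In the construction of $\widehat C$, every chosen piece contains the current target. Repeated use of Lemma~\ref{lem-split} therefore gives $f'_j=f'_l\circ\rho$. For the same reason, $f'_l$ is the composition of the rightmost embeddings between consecutive elements of $C\cup\{w\}$, from $\lambda$ upwards. The map $f_l$ is also a composition of embeddings between these elements. Since embeddings are increasing, $f'_l\ge f_l$ pointwise. Hence
\[
f'_j=f'_l\circ\rho\ \ge\ f_l\circ\rho\ \ge\ f_l\circ g=f_j,
\]
and $\sigma'_j\ge\sigma_j$.

If $\sigma'_j=\sigma_j$, then equality holds throughout, and $\rho=g$ because $f_l$ is injective. Let $(i,c)$ be the slot in position~$t_j$. The embedding $g$ passes through $y_{j+1}$, omitting the letter $c$ inserted into gap~$i$. So $c$ occurs in the $i$th gap of $\rho$, which means that $\lambda$ uses this slot. But $t'_j$ is the position of the first slot in the list that $\lambda$ uses. Thus $t'_j\le t_j$, as required.
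\end{proof}

\section{Dyck paths with opposing runs}\label{sec-opposing}

From now on, $\Sigma=\{U,D\}$. A \emph{factor} of a word is a block of consecutive letters, and a \emph{run} is a maximal factor of equal letters. We say that a Dyck path of semilength $n$ has \emph{long opposing runs} if it has factors $U^a$ and $D^b$ with $a+b\ge n+2$. The next result is a counterpart of the theorem on opposing adjacencies in~\cite{BJKM}.

\begin{theorem}\label{thm-opposing}
Every Dyck path of semilength at least $3$ with long opposing runs is a zero.
\end{theorem}
\begin{proof}
Let $w$ be such a path, of semilength $n$, and use induction on~$n$. Obtain $w^-$ from $w$ by deleting the last letter of the factor $U^a$ and the first letter of the factor~$D^b$.

We first check that $w^-$ is a Dyck path. If $D^b$ comes first, the deletion raises the part of $w$ between the two letters. If $U^a$ comes first, the deletion lowers that part by one. In this case $w$ cannot be at height $0$ between the two factors. Such a point would have at least $a$ letters $D$ before it and at least $b$ after it, giving $a+b\le n$.

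Next, $w^-$ contains $UUDD$. For $n\ge4$ this is because, in any Dyck path of semilength at least $3$, the first two $U$'s precede the last two $D$'s. For $n=3$ we must have $w=UUUDDD$, and then $w^-=UUDD$.

Now take $\lambda\in[UD,w)\setminus[UD,w^-]$, of semilength $m$, and embed it into~$w$. The embedding uses the whole of one of the two factors, since otherwise $\lambda\le w^-$. It omits at most $n-m$ letters of the other. So $\lambda$ has factors $U^{a'}$ and $D^{b'}$ with
\[
a'+b'\ge a+b-(n-m)\ge m+2.
\]
This is impossible for $m=1$. For $m=2$ it forces $\lambda=UUDD$, which is contained in~$w^-$. Hence $m\ge3$, and $\lambda$ is a zero by induction. Fact~\ref{fac-narrow} now gives $\mu[w]=0$.
\end{proof}

\section{The density of zeros}\label{sec-density}

Let $d_n$ be the proportion of zeros among the Dyck paths of semilength~$n$. By Theorem~\ref{thm-shell}, we can prove that a path is not a zero by finding a single sphere of top dimension in its order complex.

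We say that a pair of words $z\to z'$ is a \emph{fork} if $z'$ is obtained by deleting two equal letters from different runs of $z$, and deleting either of them alone leaves a Dyck path. As the runs are different, these two Dyck paths are distinct.

\begin{lemma}\label{lem-fork}
Let $w$ be a Dyck path of semilength $n\ge3$. If $w$ can be reduced to $UDD$ by deleting one letter and then applying a sequence of forks, then $\mu[w]\ne0$.
\end{lemma}
\begin{proof}
There are $n-2$ forks, and each supplies two Dyck paths of equal rank in $(UD,w)$. Both paths of a fork contain both paths of every later fork. So the chains formed by these paths make up the join of $n-2$ two-point sets, which is a sphere of dimension $n-3$. This is also the dimension of $\Delta(UD,w)$, whose top reduced homology is therefore non-zero. By Theorem~\ref{thm-shell}, its rank is $|\mu[w]|$.
\end{proof}

\begin{proposition}\label{pro-middle}
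Let $w$ be a non-empty Dyck path whose runs have length at most $q$, and whose first half has height $h\ge2q+2$. Then $\mu[w]\ne0$.
\end{proposition}
\begin{proof}
For $i=1,\dots,h$, let $U_i$ be the last step of the first half that rises to height~$i$, and let $D_i$ be the first step of the second half that falls from height~$i$. Then
\[
w=L_0\,U_1\,L_1\cdots U_h\,L_h\ \cdot\ R_h\,D_h\cdots R_1\,D_1\,R_0,
\]
where the dot marks the midpoint, and the $L_i$ and $R_i$ are Dyck paths, possibly empty. Call the letters $U_i$ and $D_i$ \emph{special}. Deleting equally many special letters of each kind always leaves a Dyck path.

If $j-i\ge q$, then one of $L_i,\dots,L_{j-1}$ is non-empty, by the bound on runs. So $U_i$ and $U_j$ stay in different runs whichever other special letters are deleted. The same holds for $D_i$ and~$D_j$.

We begin by deleting $D_1$ if $h$ is odd, and $U_2$ if $h$ is even. Leave $U_1$ aside. The indices of the remaining special letters of each kind form an interval of even length at least~$2q$. Pair the first half of each interval with its second half, in order, so that paired indices differ by at least~$q$. Now delete pairs of the two kinds alternately, starting with the kind that is in excess. Each deletion is a fork, and at the end $U_1$ is the only special letter left. We have reached
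\[
L_0\,U_1\,L_1\cdots L_h\,R,\qquad\text{where } R=R_h\cdots R_0.
\]

Put $L=L_0\cdots L_h$. The Dyck paths $L$ and $R$ have the same semilength $\ell\ge1$. For a non-empty Dyck path $X$, let $X^{\mathrm f}$ and $X^{\mathrm l}$ be the paths obtained by removing its first and its last factor $UD$, respectively. Deleting $U_1$ together with the last $U$ of $R$ is a fork, because $L_1\cdots L_h$ is non-empty. It leads to $L\,R^{\mathrm l}D$.

Finally, for non-empty Dyck paths $X$ and $Y$ there are forks
\[
X\,Y\,D\ \to\ U\,X^{\mathrm f}\,Y\qquad\text{and}\qquad U\,X\,Y\ \to\ X\,Y^{\mathrm l}\,D.
\]
The first deletes the first and the last $D$, and the second deletes the first and the last~$U$. Applying them alternately takes the semilengths of $(X,Y)$ from $(\ell,\ell-1)$ down to $(1,0)$, where the word is $UDD$. Lemma~\ref{lem-fork} completes the proof.
\end{proof}

\begin{corollary}\label{cor-density}
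We have $d_n=\Omega(n2^{-n})$ and $d_n=O(n^{-3/2}\log^3n)$.
\end{corollary}
\begin{proof}
There are $\Theta(4^nn^{-3/2})$ Dyck paths of semilength~$n$. Put $a=\lceil n/2\rceil+1$ and $b=\lfloor n/2\rfloor+1$. If $X$ is any word with $n-a$ letters $U$ and $n-b$ letters $D$, then $U^aXD^b$ is a Dyck path with long opposing runs. Theorem~\ref{thm-opposing} thus gives $\binom{n-2}{n-a}=\Theta(2^nn^{-1/2})$ zeros, which proves the lower bound.

For the upper bound, put $q=\lceil4\log_2n\rceil$. At most $2n\cdot4^n2^{-q}=O(4^nn^{-3})$ words of length $2n$ have a run longer than~$q$. By the ballot formula, the number of Dyck paths whose first half has height $h\equiv n\pmod 2$ is
\[
\left(\frac{h+1}{n+1}\binom{n+1}{(n-h)/2}\right)^{2}=O\bigl((h+1)^2\,4^nn^{-3}\bigr).
\]
The values $h<2q+2$ account for $O(q^34^nn^{-3})$ paths. By Proposition~\ref{pro-middle}, every zero belongs to one of these two exceptional families.
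\end{proof}

\section{Concluding remarks}

\subsection*{The zeros}

Theorem~\ref{thm-main} shows that $\mu[u,w]$ vanishes exactly when there is no normal chain from $u$ to~$w$. It would be useful to have a criterion that can be read directly from the paths. The two bounds in Corollary~\ref{cor-density} are also far apart.

\begin{problem}
Can the zeros be characterized in terms of their run lengths? Does $d_n$ decay exponentially?
\end{problem}

\subsection*{Other languages}

The definition of a path matters mainly in Lemma~\ref{lem-complete}, where we rely on having only one letter of negative height and only one inequality for each prefix. A natural next case is given by the lattice words over $\{1,\dots,k\}$ that use every letter equally often. These encode standard Young tableaux of rectangular shape, and for $k=2$ they are the Dyck paths.

\begin{problem}
For $k\ge3$, are the intervals in the containment order on these words shellable?
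\end{problem}

\end{document}
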